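\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\err}{err}

\title{\textbf{Stabilizing Markets with Frictions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A network of bilateral deals may have no stable outcome. When utility is perfectly transferable, Koh and Sanit\`a proved that the fewest players whose removal restores stability equals the fewest odd cycles in a basic optimal fractional matching. Their proof uses linear programming duality, which is unavailable once payments are distorted by taxes, fees or income effects.

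We prove a general theorem for markets with indivisible goods and utilities that are nonlinear in prices. Suppose that an agent responds to a change in one price either by doing nothing, or by switching that trade and at most one other. Then \emph{every} equilibrium price vector of the convexified market minimizes, over all price vectors, the $\ell_1$ clearing error of the original market. The condition is sharp: from any agent who violates it at prices without ties, we build markets in which a convexified equilibrium has arbitrarily large error while the optimum is at most one.

For bargaining networks with arbitrary capacities and arbitrary continuous, strictly monotone frictions, this gives an exact odd-cycle formula for the least stabilizing change of capacities. An optimal change is obtained from any convexified equilibrium by one matching computation. Weighted graphs and stable roommates instances are both special cases. For weighted graphs with polynomially bounded weights, we also obtain a minimum vertex-stabilizer in almost-linear time, and we show that the known factor $\frac23$ for the retained value is the best polynomial-time approximation ratio unless $P=NP$.
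\end{abstract}

\section{Introduction}

In the matching games of Shapley and Shubik~\cite{SS} and the bargaining networks of Kleinberg and Tardos~\cite{KT}, players are the vertices of a graph $G=(V,E)$, and the ends of an edge $e$ may agree to share an amount $w_e$. A stable outcome exists exactly when the maximum weight $\nu(G)$ of a matching equals the maximum weight $\nu_f(G)$ of a fractional matching~\cite{DIN,KT}. When the two differ, one looks for a smallest \emph{vertex-stabilizer}: a set of players whose removal leaves a stable instance.

Koh and Sanit\`a~\cite{KS} solved this problem. The optimum is the least number of odd cycles in a basic optimal fractional matching. Although a deletion may change payoffs throughout the network, nothing is gained by such changes, and one can stabilize optimally at the payoffs of the fractional relaxation. Tan~\cite{Tan90,Tan91} had found a similar odd-cycle formula, by different means, for the stable roommates problem, where there are no payments at all. This paper identifies the property of preferences behind these formulas.

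Between the two models lie markets in which money moves with loss. The payee may receive only part of what is paid, the loss may depend on the deal and on the amount, and players may value money nonlinearly. We call all of these \emph{frictions}. With frictions, the matching of one stable outcome can be incompatible with the payoffs of another (see the Appendix). Arguments by complementary slackness, such as those of~\cite{KS}, therefore do not apply.

We work with a general market for indivisible goods. The \emph{clearing error} $\err(p)$ of a price vector $p$ is the least $\ell_1$ distance between demand and supply when every agent receives a bundle that she likes best at $p$. Thus $\err(p)=0$ means that $p$ supports a competitive equilibrium. We call $p$ a \emph{fractional equilibrium} if supply can be met exactly by giving each agent a convex combination of her best bundles. Our stabilizer problems turn out to be instances of the following one.

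\smallskip\noindent
{\bf Minimum Clearing Error:} \emph{Given a market, find a price vector $p$ that minimizes $\err(p)$.}

\paragraph{Our results and techniques.} Say that an agent has a \emph{dominant diagonal} if, after a change in one price, she can either keep her bundle or re-optimize by switching that trade and at most one other (Definition~\ref{def:dd}). Examples include agents who choose their best $b$ deals, and agents with gross substitutes or valuated delta-matroid valuations, in each case with arbitrary frictions on every trade.

\smallskip\noindent
{\bf Minimizing the clearing error.} Our main result is that the relaxation finds an exactly optimal price vector, even when no equilibrium exists.

\begin{theorem}\label{thm:main}
Suppose that every agent has a dominant diagonal, and let $p$ be any fractional equilibrium. Then $\err(p)\le\err(p')$ for every price vector $p'$.
\end{theorem}

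In particular, all fractional equilibria have the same error, and any one of them decides whether the market has a competitive equilibrium. The proof uses only the \emph{signs} of $p-p'$. These signs select a face of each agent's demand set. The face is the product of a matroid on the goods whose price changed and a second factor on the remaining goods. We round the fractional equilibrium in the first factor and imitate the allocation at $p'$ in the second. The two errors add up to at most $\err(p')$.

\smallskip\noindent
{\bf Stabilizers.} In a \emph{network with frictions}, player $v$ can make $b_v$ deals, and each deal has its own pair of utility functions. Deleting $v$ is the same as setting $b_v=0$.

\begin{theorem}\label{thm:network}
Every network with frictions has a fractional equilibrium. For any fractional equilibrium $p$, the following numbers are equal:
\begin{enumerate}[noitemsep,topsep=2pt,label=(\roman*)]
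\item the least $\|b-b'\|_1$ such that the network is stable with capacities $b'\in\Z^V_{\ge0}$;
\item the same minimum restricted to $b'\le b$;
\item the least number of odd cycles in a basic fractional outcome at $p$;
\item $\err(p)$.
\end{enumerate}
Given the utilities at $p$, an optimal $b'\le b$ can be found in polynomial time.
\end{theorem}

With unit capacities, (ii) is the size of a minimum vertex-stabilizer. The algorithm takes $p$ as input, and we do not give a polynomial-time method for finding $p$ under general frictions. For weighted graphs, $p$ comes from a minimum-cost flow, and recent flow and matching algorithms give an almost-linear total running time (Corollary~\ref{cor:fast}). We also prove that the largest value $\nu(G\setminus S)$ over vertex-stabilizers $S$ is NP-hard to approximate better than $\frac23$, the factor achieved in~\cite{KS} (Theorem~\ref{thm:value}).

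\smallskip\noindent
{\bf Necessity of the condition.} Any strict violation of the dominant diagonal can be amplified. There are then markets in which a fractional equilibrium has error at least $N$, for any $N$, while another price vector has error at most $1$ (Theorem~\ref{thm:converse}).

\paragraph{Related work.}
Stabilizers of unweighted graphs were studied by Bock et al.~\cite{Bock}, Ahmadian et al.~\cite{AHS} and Ito et al.~\cite{Ito}. For weighted graphs, the equality of (ii) and (iii) is due to Koh and Sanit\`a~\cite{KS}, who extended work of Balas~\cite{Balas}, and to Sanit\`a and Verberk~\cite{SV} for general capacities. Without payments, the corresponding problems were solved by Tan~\cite{Tan90} and by Glitzner and Manlove~\cite{GM}. Alkan and Tuncay~\cite{AT} proved existence and structure results for half-integral outcomes in one-to-one markets with nonlinear utilities.

Convexified equilibria go back to Starr~\cite{Starr} and are also called pseudo-equilibria. For quasilinear utilities, it is known that every such price vector is an equilibrium price vector whenever an equilibrium exists~\cite{BM,MS}. With frictions or income effects, earlier work gives conditions for existence~\cite{FJJT,BJKT} and worst-case bounds on the imbalance~\cite{Budish,NV}. Theorem~\ref{thm:main} instead determines the optimum of each instance. Comparing two outcomes through the signs of their differences is the idea of the decomposition lemma of Demange and Gale~\cite{DG}. The name ``dominant diagonal'' comes from the theory of divisible goods~\cite{McK}. The face structure in Lemma~\ref{lem:face} is standard for delta-matroids and jump systems~\cite{Bouchet,Lovasz}, and we include its short proof.

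\paragraph{Paper organization.}
Section~\ref{sec:prelim} defines the models. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:stab} applies it to stabilizers. Section~\ref{sec:converse} proves the converse.

\section{Preliminaries and notation}\label{sec:prelim}

We write $\|\cdot\|$ for the $\ell_1$ norm, $\mathbf e_j$ for a unit vector, and $X_K$ for the restriction of a vector $X$ to the coordinates in $K$.

\paragraph{Markets.}
A \emph{market} has a finite set $J$ of goods, a supply $s\in\Z^J$, and finitely many agents. For each good, an agent is either a potential buyer or a potential seller of one unit. A \emph{bundle} is a vector $X\in\Z^J$ with $X_j\in\{0,1\}$ for the goods she can buy and $X_j\in\{-1,0\}$ for those she can sell. She has a nonempty set of feasible bundles and a real utility $U(X,p)$ for each of them. The utility is continuous in $p\in\R^J$. It is strictly decreasing in $p_j$ if $X_j=1$, strictly increasing in $p_j$ if $X_j=-1$, and independent of $p_j$ if $X_j=0$.

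The \emph{demand} $D_i(p)$ of agent $i$ is her set of utility-maximizing feasible bundles. We drop the index when discussing one agent. Put
\[
Z(p)=\sum_i D_i(p)-s,\qquad \err(p)=\min\{\|z\|:z\in Z(p)\}.
\]
Then $p$ is a fractional equilibrium if $0\in\conv Z(p)$. Equivalently, there are $x^i\in\conv D_i(p)$ with $\sum_i x^i=s$.

\begin{lemma}\label{lem:basic}
The following hold for every agent and every $p$.
\begin{enumerate}[noitemsep,topsep=2pt,label=(\alph*)]
\item $D(q)\subseteq D(p)$ for all $q$ sufficiently close to $p$.
\item If $t>0$, $X\in D(p)$ and $X'\in D(p+t\mathbf e_j)$, then $X'_j\le X_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from continuity and finiteness. For (b), suppose $X'_j=X_j+1$. Then $U(X',\cdot)-U(X,\cdot)$ is strictly decreasing in the price of $j$. But it is at most $0$ at $p$ and at least $0$ at $p+t\mathbf e_j$.
\end{proof}

\begin{definition}\label{def:dd}
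An agent has a \emph{dominant diagonal} if, whenever $p$ and $p'$ differ only in coordinate $j$ and $X\in D(p)$, there is $X'\in D(p')$ with
\[
\sum_{k\ne j}|X_k-X'_k|\ \le\ |X_j-X'_j|.
\]
\end{definition}

For the next lemma, identify a bundle with the set of goods traded. A valuation $f$, equal to $-\infty$ on infeasible bundles, has the \emph{exchange property} if for all feasible $X,Y$ and $j\in X\triangle Y$ there is $k\in X\triangle Y$, possibly equal to $j$, with
\[
f(X)+f(Y)\le f(X\triangle\{j,k\})+f(Y\triangle\{j,k\}).
\]
Valuated delta-matroids~\cite{DW} and gross substitutes valuations~\cite{FY} have this property. So does the valuation that is $0$ on the subsets of size at most $b$ of a given ground set and $-\infty$ elsewhere.

\begin{lemma}\label{lem:examples}
If $U(X,p)=f(X)+\sum_{j\in X}a_j(p_j)$ and $f$ has the exchange property, then the agent has a dominant diagonal.
\end{lemma}
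\begin{proof}
Let $p,p'$ differ only in $j$, and take $X\in D(p)$ and $Y\in D(p')$. If $j\notin X\triangle Y$, then $U(X,\cdot)-U(Y,\cdot)$ does not depend on the price of $j$, so $X\in D(p')$. Otherwise the exchange property gives $k$ with
\[
U(X,p)+U(Y,p')\le U(X\triangle\{j,k\},p')+U(Y\triangle\{j,k\},p),
\]
because the terms $a_\ell$ add up to the same total on both sides. The last term is at most $U(X,p)$. Hence $X\triangle\{j,k\}\in D(p')$.
\end{proof}

\paragraph{Networks.}
A \emph{network with frictions} is a graph $G=(V,E)$ with capacities $b\in\Z^V_{\ge0}$, in which each edge has a payer and a payee. If the deal $e$ is made at price $t\in\R$, its end $v$ gains utility $a_{v,e}(t)$. These functions are continuous, strictly decreasing for the payer and strictly increasing for the payee, and each takes a negative value somewhere. We write $\delta(v)$ for the set of edges at $v$.

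An \emph{outcome} is a set $M\subseteq E$ with $\deg_M(v)\le b_v$ for all $v$, together with prices on $M$ at which both ends of every deal have nonnegative utility. The \emph{reservation level} of $v$ is $0$ if $\deg_M(v)<b_v$. Otherwise it is her least utility from a deal in $M$, taken to be $+\infty$ if $b_v=0$. The outcome is \emph{stable} if no edge outside $M$ has a price giving both ends more than their reservation levels. The network is \emph{stable} if it has a stable outcome.

A network defines a market with goods $E$ and supply $0$, in which $v$ chooses at most $b_v$ edges of $\delta(v)$ with maximum total utility. By Lemma~\ref{lem:examples}, every player has a dominant diagonal. The error of a choice of bundles is the number of edges chosen by exactly one end.

\begin{lemma}\label{lem:stable}
A network is stable if and only if $\err(p)=0$ for some $p$.
\end{lemma}
\begin{proof}
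At a price vector $p$, the set $M\cap\delta(v)$ is demanded by $v$ exactly when its edges have nonnegative utility for $v$ and no other edge exceeds her reservation level. If this holds for all $v$, the outcome is stable, since any change in the price of an edge hurts one of its ends.

Conversely, take a stable outcome and an edge $e\notin M$. For each end of $e$, consider the prices that give it more than its reservation level. These two sets are open and disjoint, and neither is all of $\R$. Some price therefore lies in neither, and we assign it to $e$.
\end{proof}

A weighted graph is the network with unit capacities and utilities $w_e-t$ and $t$.

A stable roommates instance with strict preferences is also a network with unit capacities. Let each player $v$ score her edges by distinct positive integers $r_{v,e}$, with higher scores for better partners. Give the ends of $e=uv$ the utilities $r_{u,e}+1-\exp(t)$ and $r_{v,e}+1-\exp(-t)$. A payment raises a score by less than $1$. Thus a stable matching with all prices $0$ is a stable outcome, and a pair that blocks a matching also blocks, at price $0$, every outcome on that matching. The two notions of stability agree on every induced subgraph.

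We use two classical facts.

\begin{fact}[{\cite{Edmonds}; see also \cite[Part IV]{Schrijver}}]\label{fact:poly}
Let $B\subseteq\Z^K$ be a Minkowski sum of sets, each an integer translate of the set of incidence vectors of the bases of a matroid. Then $B=\Z^K\cap\conv B$, and the intersection of $\conv B$ with any box having integer or infinite bounds is an integral polytope.
\end{fact}

For $t\in\Z^K$, the function $\|x-t\|$ is linear on each orthant with apex $t$. So Fact~\ref{fact:poly} implies that $t$ has the same distance to $B$ as to $\conv B$.

Call $x\in[0,1]^E$ \emph{basic} if it is half-integral and the edges with $x_e=\frac12$ form vertex-disjoint odd cycles.

\begin{fact}[\cite{Balinski,Schrijver}]\label{fact:half}
For integral $b$, every vertex of the polytope $\{x\in[0,1]^E:x(\delta(v))\le b_v\ \forall v\}$ is basic.
\end{fact}

Such a cycle can be \emph{rounded} at any of its vertices $v$ by assigning $0$ and $1$ alternately around it, starting from $v$. Depending on the first value, this changes $x(\delta(v))$ by $-1$ or by $+1$. It changes no other degree.

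\section{Fractional equilibria have minimum clearing error}\label{sec:main}

Throughout this section, all agents have a dominant diagonal. We first show that each demand set is a delta-matroid.

\begin{lemma}\label{lem:delta}
Let $X,Y\in D(p)$ with $X_j\ne Y_j$. Then $D(p)$ contains a bundle obtained from $X$ by changing coordinate $j$, and at most one other coordinate, to their values in $Y$.
\end{lemma}
\begin{proof}
We claim that if coordinate $k$ takes the value $c$ somewhere on $D(p)$, then some $q$ that agrees with $p$ outside $k$ satisfies
\[
D(q)=\{W\in D(p):W_k=c\}.
\]
If the coordinate is constant on $D(p)$, take $q=p$. Otherwise suppose that $c$ is the smaller of its two values; the other case is symmetric. Let $q=p+t\mathbf e_k$ for small $t>0$. Lemma~\ref{lem:basic} gives the inclusion $\subseteq$. For the other inclusion, let $W\in D(p)$ with $W_k=c$. The bundle $W'\in D(q)$ from Definition~\ref{def:dd} has $W'_k=c$, so $W'=W$. This proves the claim.

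Apply the claim successively to all coordinates on which $X$ and $Y$ agree. We obtain $q$ such that $D(q)$ consists of the bundles of $D(p)$ sharing these values. Apply it once more to obtain $q'$, differing from $q$ only in $j$, with $D(q')=\{W\in D(q):W_j=Y_j\}$. Definition~\ref{def:dd}, applied to $X\in D(q)$ and $q'$, gives the required bundle.
\end{proof}

Fix a set $K\subseteq J$ and signs $\sigma\in\{-1,1\}^K$. Put $L=J\setminus K$ and $\sigma(X)=\sum_{j\in K}\sigma_jX_j$. For one agent and a price vector $p$, let
\[
h=\max\{\sigma(X):X\in D(p)\},\qquad F=\{X\in D(p):\sigma(X)=h\}.
\]

\begin{lemma}\label{lem:face}
The set $F$ has the following properties.
\begin{enumerate}[noitemsep,topsep=2pt,label=(\alph*)]
\item For every $X\in D(p)$ there is $Y\in F$ with $\|Y_K-X_K\|=h-\sigma(X)$.
\item The set $\{(\sigma_jY_j)_{j\in K}:Y\in F\}$ is an integer translate of the set of incidence vectors of the bases of a matroid.
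\item If $Y,W\in F$, then $(Y_K,W_L)\in F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Negate the coordinates with $\sigma_j=-1$ and translate, so that bundles become subsets of $J$. Now $F$ consists of the members of $D(p)$ with the most elements in $K$, and Lemma~\ref{lem:delta} still applies.

For (a), choose $Y\in F$ with $|Y\triangle X|$ minimum. Suppose there is $j\in K\cap(X\setminus Y)$. By Lemma~\ref{lem:delta} we can add $j$ to $Y$ and make at most one further change toward $X$. This does not decrease $|Y\cap K|$ and brings $Y$ closer to $X$, a contradiction. Hence $X\cap K\subseteq Y\cap K$, which gives (a).

Next let $Y,W\in F$ and $j\in K\cap(Y\setminus W)$. Use Lemma~\ref{lem:delta} to add $j$ to $W$. Since $|W\cap K|$ is maximum, there must be a second change, and it removes an element $k\in K\cap(W\setminus Y)$. Thus $W+j-k\in F$. This is the base exchange axiom for the complements in $K$, so (b) follows by matroid duality. The exchange leaves $W\cap L$ unchanged. Repeating it until $W\cap K=Y\cap K$ proves (c).
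\end{proof}

The next lemma takes the place of complementary slackness. It compares demand at two arbitrary price vectors without using the size of their difference.

\begin{lemma}\label{lem:sign}
Suppose that $p_L=p'_L$ and $\sigma_j(p_j-p'_j)>0$ for all $j\in K$. Then for every $X'\in D(p')$ there is $W\in F$ with
\[
\|W_L-X'_L\|\le\sigma(X')-h.
\]
\end{lemma}
\begin{proof}
Write $q\succeq q'$ if $q_L=q'_L$ and $\sigma_j(q_j-q'_j)\ge0$ for all $j\in K$. We first show that if $q\succeq q'$, then every $A\in D(q)$ has a partner $A'\in D(q')$, and every $A'\in D(q')$ has a partner $A\in D(q)$, such that
\begin{equation}\label{eq:step}
\|A_L-A'_L\|\le\sigma(A')-\sigma(A).
\end{equation}
Suppose that $q$ and $q'$ differ in a single coordinate $j\in K$. Choose the partner by Definition~\ref{def:dd} and put $\Delta=A'-A$. By Lemma~\ref{lem:basic}(b), $\sigma_j\Delta_j=|\Delta_j|$. Therefore
\[
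\sigma(\Delta)\ \ge\ |\Delta_j|-\sum_{k\in K\setminus\{j\}}|\Delta_k|\ \ge\ \|\Delta_L\|.
\]
In general, change one price at a time and add these inequalities. This proves~\eqref{eq:step}.

Now start at $p$, and move each coordinate $j\in K$ in turn a sufficiently small positive distance toward $p'_j$. By Lemma~\ref{lem:basic}(a), each move replaces the demand set by a subset. By Lemma~\ref{lem:basic}(b), coordinate $j$ is constant on this subset. We reach a vector $q$ with $p\succeq q\succeq p'$ such that $D(q)\subseteq D(p)$ and $\sigma$ is constant on $D(q)$.

Apply~\eqref{eq:step} to $p\succeq q$ and a member of $F$. It shows that the constant value of $\sigma$ on $D(q)$ is at least $h$, so $D(q)\subseteq F$. Finally, apply~\eqref{eq:step} to $q\succeq p'$ and $X'$ to obtain $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $x^i\in\conv D_i(p)$ with $\sum_ix^i=s$. Choose $A^i\in D_i(p')$ such that $z=\sum_iA^i-s$ has $\|z\|=\err(p')$. Let $K=\{j:p_j\ne p'_j\}$, and let $\sigma_j$ be the sign of $p_j-p'_j$. Let $h_i$ and $F_i$ be defined as above for agent $i$, and put $H=\sum_ih_i$.

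\emph{The goods in $K$.} Apply Lemma~\ref{lem:face}(a) to each bundle in a convex combination giving $x^i$. Averaging yields $y^i\in\conv F_i$ with $\|y^i_K-x^i_K\|\le h_i-\sigma(x^i)$. Hence $\|\sum_iy^i_K-s_K\|\le H-\sigma(s)$. The signs $\sigma$ are the same for all agents. So Lemma~\ref{lem:face}(b) and Fact~\ref{fact:poly} give bundles $Y^i\in F_i$ with
\begin{equation}\label{eq:K}
\Big\|\sum_iY^i_K-s_K\Big\|\le H-\sigma(s).
\end{equation}

\emph{The goods in $L$.} Lemma~\ref{lem:sign} gives $W^i\in F_i$ with $\|W^i_L-A^i_L\|\le\sigma(A^i)-h_i$. Hence
\begin{equation}\label{eq:L}
\Big\|\sum_iW^i_L-s_L\Big\|\le\|z_L\|+\sum_i\sigma(A^i)-H.
\end{equation}

By Lemma~\ref{lem:face}(c), agent $i$ demands $(Y^i_K,W^i_L)$ at $p$. Adding~\eqref{eq:K} and~\eqref{eq:L} cancels $H$ and gives
\[
\err(p)\le\sigma(z)+\|z_L\|\le\|z\|=\err(p').\qedhere
\]
\end{proof}

\section{Computing stabilizers}\label{sec:stab}

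We now prove Theorem~\ref{thm:network}. Fix a network with frictions, and let $\OPT$ be the number in~(i).

\begin{lemma}\label{lem:exists}
The network has a fractional equilibrium.
\end{lemma}
\begin{proof}
Choose $T>0$ so that every payer has negative utility at price $T$ and every payee has negative utility at price $-T$. Let $Q=[-T,T]^E$. On $Q\times[-1,1]^E$, consider the correspondence
\[
(p,z)\ \mapsto\ \operatorname*{arg\,max}_{q\in Q}\,q^\top z\ \times\ \conv Z(p).
\]
It has nonempty convex values and a closed graph, so Kakutani's theorem gives a fixed point $(p,z)$. If $z_e>0$, then $p_e=T$. The payer then does not demand $e$, so $z_e\le0$, a contradiction. Symmetrically, $z_e<0$ is impossible. Thus $z=0$.
\end{proof}

From now on, $p$ is an arbitrary fractional equilibrium.

\paragraph{Lower bound.} This is the only step that uses Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:lower}
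$\err(p)\le\OPT$.
\end{lemma}
\begin{proof}
Suppose that the network is stable with capacities $b'$. By Lemma~\ref{lem:stable}, there are prices $p'$ and a set $M$ such that each $v$ demands $M\cap\delta(v)$ with capacity $b'_v$. When her capacity is restored to $b_v$, she can reach a best bundle by dropping her worst deals or adding her best remaining ones, at most $|b_v-b'_v|$ in number. So in the original market $\err(p')\le\|b-b'\|$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\paragraph{Odd cycles.}
Define the \emph{threshold} $y_v$ as the $b_v$-th largest of the utilities $a_{v,e}(p_e)$, $e\in\delta(v)$, if this exists and is positive, and as $0$ otherwise. If $b_v=0$, set $y_v=+\infty$ instead. Let
\[
R=\{v:y_v>0\},\qquad I_v=\begin{cases}\{b_v\}&v\in R,\\ [0,b_v]&v\notin R.\end{cases}
\]
Player $v$ demands a set exactly when its size lies in $I_v$, it contains every edge whose utility is above $y_v$, and it contains none whose utility is below $y_v$.

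Call an edge \emph{forced} if it is above the threshold at some end, \emph{excluded} if it is below the threshold at some end, and \emph{tight} otherwise. A \emph{fractional outcome at $p$} is a vector $x\in[0,1]^E$ that is $1$ on forced edges, is $0$ on excluded edges, and has $x(\delta(v))\in I_v$ for all $v$. Such a vector exists because $p$ is a fractional equilibrium. In particular, no edge is both forced and excluded. The fractional outcomes form a face of the polytope in Fact~\ref{fact:half}, so some of them are basic. Let $\gamma(p)$ be the least number of odd cycles in a basic one.

Call $x^0\in\{0,1\}^E$ \emph{admissible} if it is $1$ on forced edges and $0$ on excluded edges. Its \emph{violation} is $\sum_v\operatorname{dist}(x^0(\delta(v)),I_v)$. The following lemma adapts the cycle elimination of Balas~\cite{Balas} and Koh and Sanit\`a~\cite{KS}.

\begin{lemma}\label{lem:cycles}
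Let $x^0$ be admissible with violation $k$, and let $x$ be a basic fractional outcome with more than $k$ odd cycles. Then a basic fractional outcome with fewer odd cycles can be found in polynomial time.
\end{lemma}
\begin{proof}
Put $d_v=x(\delta(v))-x^0(\delta(v))$, which is an integer. If $d_v\ne0$, call $v$ \emph{free} when moving $x(\delta(v))$ one unit toward $x^0(\delta(v))$ keeps it in $I_v$, and \emph{stuck} otherwise. A stuck vertex contributes exactly $|d_v|$ to the violation of $x^0$.

Consider the edges with $x_e-x^0_e=\pm1$. They are all tight, as are the edges of the odd cycles. At each vertex outside the cycles, pair up as many of these $\pm1$ edges of opposite sign as possible. This splits them into alternating trails, some possibly closed, with no interior vertex on a cycle. A vertex $v$ outside the cycles has exactly $|d_v|$ trail ends. Resetting a trail to its values in $x^0$ changes degrees only at its ends, and an end outside the cycles moves toward its degree in $x^0$.

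Let $C$ be one of the odd cycles. Its own edges contribute the odd number $|E(C)|-2x^0(E(C))$ to $\sum_{v\in V(C)}d_v$, and each trail end on $C$ contributes $\pm1$. So either $d_v\ne0$ for some $v\in V(C)$, or some trail has exactly one end on $C$. We can eliminate $C$ in each of the following cases.
\begin{itemize}[noitemsep,topsep=2pt]
\item If $C$ contains a free vertex, round $C$ there, in the direction of $x^0$.
\item If a trail joins $C$ to another cycle, reset the trail and round both cycles at its ends, restoring the degrees there.
\item If a trail joins $C$ to a free vertex outside the cycles, reset the trail and round $C$ at its end on $C$, restoring the degree there.
\end{itemize}
Suppose that none of these applies to any cycle. Then every cycle contains a stuck vertex, or is joined by a trail to a stuck vertex outside the cycles. A stuck vertex $v$ accounts for at most $|d_v|$ cycles in this way. Hence there are at most $k$ cycles, a contradiction.
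\end{proof}

\begin{lemma}\label{lem:gamma}
$\gamma(p)\le\err(p)$.
\end{lemma}
\begin{proof}
Take demanded sets $X_v\subseteq\delta(v)$ attaining $\err(p)$. Let $x^0_e=1$ if $e$ is forced or is chosen by both ends, and $x^0_e=0$ otherwise. Then $x^0$ is admissible. It agrees with both ends of an edge when they make the same choice, and with exactly one end otherwise. Since $|X_v|\in I_v$ for all $v$, the violation of $x^0$ is at most $\err(p)$. Apply Lemma~\ref{lem:cycles}.
\end{proof}

\paragraph{The algorithm.} Given the utilities at $p$, proceed as follows.
\begin{enumerate}[noitemsep,topsep=2pt]
\item Compute the thresholds and classify the edges.
\item Among the sets $M$ with $\deg_M\le b$ that contain all forced edges and no excluded edge, find one that minimizes the \emph{shortfall} $\sum_{v\in R}(b_v-\deg_M(v))$.
\item Return $b'_v=\deg_M(v)$ for $v\in R$, and $b'_v=b_v$ for $v\notin R$.
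\end{enumerate}
Step 2 is a maximum-weight simple $b$-matching problem on the tight edges, with the residual capacities and weights $|e\cap R|$. It is solvable in polynomial time~\cite{Schrijver}.

\begin{proof}[Proof of Theorem~\ref{thm:network}]
Existence is Lemma~\ref{lem:exists}. Let $M$ and $b'$ be computed by the algorithm. For each $v$, the edges of $M$ have utility at least $y_v\ge0$ and all other edges have utility at most $y_v$. Moreover, $y_v=0$ or $\deg_M(v)=b'_v$. So $v$ demands $M\cap\delta(v)$ with capacity $b'_v$, and the network is stable with capacities $b'$.

Take a basic fractional outcome with $\gamma(p)$ cycles, and round each cycle downward at one vertex. The result is a candidate for Step 2 with shortfall at most $\gamma(p)$. By Lemmas~\ref{lem:gamma} and~\ref{lem:lower},
\[
\OPT\ \le\ \|b-b'\|\ \le\ \gamma(p)\ \le\ \err(p)\ \le\ \OPT.
\]
Since $b'\le b$, all four numbers in the theorem are equal.
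\end{proof}

With unit capacities there are no forced edges. The algorithm finds a matching of tight edges that misses the fewest vertices of $R$, and deletes those vertices. For weighted graphs, this can be combined with two results on fast algorithms. First, minimum-cost flows and optimal dual potentials for polynomially bounded integer data can be computed in randomized almost-linear time~\cite{Chen,BNW}. Second, a recent preprint~\cite{OpenAI} computes a maximum-cardinality matching of a general graph in time $(n+m)^{1+o(1)}$ with probability at least $\frac23$.

\begin{corollary}\label{cor:fast}
For a graph with $n$ vertices, $m$ edges and polynomially bounded integer weights, a minimum vertex-stabilizer can be found with high probability in time $(n+m)^{1+o(1)}$.
\end{corollary}
\begin{proof}
Compute an optimal dual solution for maximum-weight matching in the bipartite double cover, and average the two values at each vertex. This gives an optimal solution $y\ge0$ of the dual of the fractional matching LP. Price each edge $uv$ so that both ends fall short of their $y$-values by $(y_u+y_v-w_{uv})/2$. By complementary slackness, these prices form a fractional equilibrium with thresholds $y$. Its tight edges are those with $y_u+y_v=w_{uv}$.

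Take two copies of the graph of tight edges, and join the two copies of each vertex outside $R$. Any matching of this graph misses at least $\OPT$ vertices of $R$ in each copy. Two copies of the matching from Step 2 extend to a matching that misses exactly $2\,\OPT$ vertices. Hence the vertices missed by a maximum matching in one copy form a minimum vertex-stabilizer. Run the matching algorithm $O(\log n)$ times and keep the largest matching found.
\end{proof}

\paragraph{Tightness of the value bound.}
Keep unit capacities. Starting from any vertex of the polytope of fractional outcomes, apply Lemma~\ref{lem:cycles} repeatedly, with $x^0$ the matching from Step 2. This gives a basic fractional outcome with $\OPT$ cycles in polynomial time. As in~\cite{KS}, delete a vertex of least threshold from each cycle. Rounding downward there gives a stable outcome in which each remaining player $v$ receives $y_v$. The total is at least $\frac23\sum_vy_v$, whatever the frictions.

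For weighted graphs, Koh and Sanit\`a showed that the factor $\frac23$ is tight in comparison with $\nu(G)$. We show that efficient algorithms cannot improve on it even in comparison with the best stabilizer.

\begin{theorem}\label{thm:value}
For every $\varepsilon>0$, it is NP-hard to approximate the maximum of $\nu(G\setminus S)$ over all vertex-stabilizers $S$ of a weighted graph $G$ within a factor $\frac23+\varepsilon$.
\end{theorem}
\begin{proof}
By the PCP and parallel repetition theorems~\cite{ALMSS,Raz}, there is a constant alphabet for which the following is NP-hard: given $N$ binary constraints, decide whether all of them or at most $\varepsilon N$ of them can be satisfied at once. We may assume $N\ge1/\varepsilon$.

For each constraint, create a triangle with edges of weight $2$ and a distinguished apex. For each local assignment satisfying the constraint, create an \emph{option} vertex, joined to the apex by an edge of weight $1$. Join inconsistent options of different constraints by \emph{conflict} edges of weight $1/|V|$.

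Suppose that all constraints can be satisfied. Keep only the $N$ options of a satisfying assignment. The remaining graph has a matching of weight $3N$. The vector that is $1$ on the triangles and $0$ on the options is a feasible dual solution of the same value, so the graph is stable.

Conversely, take a stable induced subgraph, with a maximum-weight matching $M$ and an optimal dual solution $y$. The triangle and option edges of one constraint contribute at most $3$ to $w(M)$. They contribute more than $2$ only if $M$ contains the side opposite the apex and an edge from the apex to an option $o$. In that case one end of the opposite side has $y\le1$, so the apex has $y\ge1$, and so $y_o=0$. Two options with $y=0$ cannot be joined by a conflict edge. These options are therefore consistent, and their constraints can be satisfied together.

Conflict edges contribute less than $1$ in total. So in the second case of the decision problem, every stable induced subgraph has value at most $2N+\varepsilon N+1\le(2+2\varepsilon)N$, which is less than $(\frac23+\varepsilon)\cdot3N$.
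\end{proof}

\section{Necessity of a dominant diagonal}\label{sec:converse}

Call an agent \emph{elementary} if she has exactly two feasible bundles: $0$, and a bundle involving two goods. An elementary agent has a dominant diagonal. Indeed, only the prices of her two goods matter, and a switch between her bundles changes exactly these two coordinates.

\begin{theorem}\label{thm:converse}
Suppose that an agent has $D(p)=\{X\}$ and $D(p')=\{X'\}$, where $p$ and $p'$ differ only in coordinate $j$, and that
\[
\sum_{k\ne j}|X_k-X'_k|>|X_j-X'_j|.
\]
Then for every $N$ there is a market, consisting of $N$ copies of this agent and some elementary agents, with a fractional equilibrium $P$ and a price vector $P'$ such that $\err(P)\ge N$ and $\err(P')\le1$.
\end{theorem}
\begin{proof}
Put $\Delta=X'-X$ and $C=\{k\ne j:\Delta_k\ne0\}$, so that $|C|>|\Delta_j|$. Take $N$ copies of the agent on disjoint sets of goods, and write $k^t$ for good $k$ of copy $t$. On each copy, start with supply $X$, and let $P$ equal $p$ and $P'$ equal $p'$.

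\emph{Links.} If $\Delta_j\ne0$, fix $\ell\in C$. For each $t<N$, add an elementary agent whose nonzero bundle is $-\Delta_\ell\,\mathbf e_{\ell^t}-\Delta_j\,\mathbf e_{j^{t+1}}$. At prices $q$, she values it at
\[
\Lambda\Delta_\ell\,(q_{\ell^t}-p_\ell)+\Delta_j\,(q_{j^{t+1}}-p_j),
\]
and she values the zero bundle at $0$. Add $\eta\Delta_\ell$ to $P'_{\ell^t}$, where $\eta>0$ is small enough that copy $t$ still demands $X'$. This is possible by Lemma~\ref{lem:basic}(a). Choose $\Lambda>|p_j-p'_j|/\eta$. Each link then demands $0$ at $P$ and her nonzero bundle at $P'$. If $\Delta_j=0$, add no links.

\emph{Parity gadgets.} Consider each good $g=k^t$ with $k\in C$ that is not traded by a link. Every copy has at least one such good. Increase the supply of $g$ by $1$. Add a new good $\hat g$, with supply $0$ and with price $0$ in both $P$ and $P'$. Add two quasilinear elementary agents with nonzero bundles $\mathbf e_g+\mathbf e_{\hat g}$ and $\mathbf e_g-\mathbf e_{\hat g}$, each indifferent between her two bundles at $P$ and hence at $P'$.

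At $P$, give each copy $X$, each link $0$, and each gadget agent half of her nonzero bundle. This meets the supply, so $P$ is a fractional equilibrium. For any integral choice of demands at $P$, the excess $z$ has $z_g+z_{\hat g}$ odd at every gadget. Thus $\err(P)\ge N$.

At $P'$, give each copy $X'$ and each link her nonzero bundle. At a gadget on $g=k^t$, the remaining supply is $1-\Delta_k\in\{0,2\}$. It is met exactly, with $\hat g$ also cleared, by activating neither or both of the gadget agents. The links clear $\ell^t$ and $j^{t+1}$ for all $t<N$. The only possible excess is $\Delta_j$ on the good $j^1$, so $\err(P')\le1$.
\end{proof}

\section*{Appendix: An omitted example}

In a stable weighted graph, every stable payoff vector can be realized on every maximum-weight matching. One edge with friction is enough to destroy this property.

Take players $u_1,u_2,v_1,v_2$ with unit capacities. At price $t$, the edges $u_1v_1$, $u_1v_2$ and $u_2v_2$ give utility $t$ to their $u$-end and $2-t$ to their $v$-end. The edge $u_2v_1$ gives $t$ and $3-2t$. Listing payoffs in the order $(u_1,u_2,v_1,v_2)$, the following outcomes are both stable:
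\[
\{u_1v_1,u_2v_2\}\ \text{with payoffs }(2,2,0,0),\qquad
\{u_1v_2,u_2v_1\}\ \text{with payoffs }(0,0,3,2).
\]
Neither payoff vector can be realized on the other matching.

\end{document}
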